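\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\prooflem}[1]{\noindent{\bf Proof of Lemma \ref{#1}:}}

\begin{document}

\title[Pandemic-type Failures in Large Correlated Risk Models]{Pandemic-type Failures in Large Correlated Risk Models: a Universal Pickands Theorem}
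\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} A pandemic-type event in a multivariate risk model is the simultaneous failure of a large number $k$ of its $d$ components. For correlated components, the exact asymptotics of its probability are known when $k$ and $d$ are fixed and the initial capitals grow. We determine them as $k\to\infty$, uniformly in the size of the capitals and over finite and infinite time horizons, for the Brownian risk model with any correlation matrix whose spectrum stays away from zero and infinity. The answer is a Rice-type formula. It involves only one-time distributions and a Pickands-type function that does not depend on the correlations and is defined by a tagged particle in a Poisson system. As consequences we find the true order, linear rather than exponential in $k$, of the ratio between the failure probability and its terminal counterpart, and the high-dimensional asymptotics of the multivariate Piterbarg constants and of the exponent for hitting a correlated orthant. The method also covers fractional Brownian motion.

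{\bf Key Words:} Brownian risk model; simultaneous failures; growing dimension; exact asymptotics; Pickands constant; universality; tagged particle.

{\bf AMS Classification:} Primary 60G15; secondary 60G70, 60K35.

\section{Introduction}

This paper concerns the probability that many dependent risks fail at the same moment. We consider $d$ reserve processes
$$R_i(t)=u_i+c_it-W_i(t),\qquad \vk W(t)=\Gamma\vk B(t),\qquad t\ge0,$$
where the components of $\vk B$ are independent standard Brownian motions. After rescaling each reserve, $\Sigma=\Gamma\Gamma^\top$ is a correlation matrix. Bold symbols stand for vectors, and $|\cdot|$ is the Euclidean norm or the cardinality of a set. Let $N(t)=\#\{i:R_i(t)<0\}$ count the components in failure at time $t$, and put
$$\psi_k(T)=\pk{\exists t\in[0,T]:N(t)\ge k},\qquad p_k(t)=\pk{N(t)\ge k}.$$
The basic problem is to express the path probability $\psi_k$ through one-time Gaussian probabilities such as $p_k$. By self-similarity it is enough to treat $T=1$ and $T=\infty$.

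D\c ebicki, Hashorva and Kriukov \cite{DHK} proposed $\psi_k$ as a measure of pandemic-type risk. They proved that
\begin{equation}\label{old}
p_k(1)\le\psi_k(1)\le Kp_k(1),\qquad 1/K=\min_{|\II|=k}\pk{\forall i\in\II:W_i(1)>\max(0,c_i)},
\end{equation}
and, building on \cite{DHJR,DHM}, they found the exact asymptotics of $\psi_k$ as the capitals grow with $k$ and $d$ fixed. In a pandemic, however, it is $k$ that is large. The constant $K$ then grows exponentially: $K\ge2^{k/\kappa}$ if the eigenvalues of $\Sigma$ are at most $\kappa$, see \eqref{dec} below. The constants in the asymptotics are integrals of crossing probabilities in dimension up to $k$, and the approximation is not uniform in $k$.

The bound \eqref{old} was extended in \cite{BDK,Kri}, and exact asymptotics in fixed dimension are available for many vector-valued Gaussian processes, see e.g.\ \cite{DHJL,DHW}. Work with a growing number of components has dealt with other questions, such as the maximum of independent processes \cite{Kab}, Gaussian fluctuations of their median \cite{Swa}, one-time large deviations of a ranked particle \cite{KMS}, and large portfolio losses \cite{DDD}. Closest to our problem is \cite{HR}, where the rate at which $d$ independent driftless Brownian motions enter an orthant is found up to a factor $d^2$. We know of no exact asymptotics of $\psi_k$ for correlated components and growing $k$.

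Our first result gives the correct order of the constant in \eqref{old}.

\begin{theo}\label{T0}
For every $\kappa\ge2$ there are $c,C,k_0>0$ with the following property. Suppose that the eigenvalues of $\Sigma$ lie in $[1/\kappa,\kappa]$, that $k_0\le k\le d\le k^\kappa$, that $u/\kappa\le u_i\pm c_i\le\kappa u$ for all $i$ and some $u\ge1$, and that $\E{N(1)}\le(1-1/\kappa)k$. Then
$$c\,k\,p_k(1)\le\psi_k(1)\le C\,k\,p_k(1).$$
\end{theo}

This follows from an exact formula, Theorem \ref{T1}, which rests on the following picture. When about $k$ components are in failure, the immediate future is decided by the few reserves within distance of order $1/(ku)$ from zero. Even under this rare conditioning their labels are scattered at random, so they move independently whatever $\Sigma$ is, and their positions are Poisson with one density on each side of zero. The correlations affect the local dynamics only through these two densities.

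The results are stated in Section 2 and illustrated in Section 3. Section 4 derives them from five lemmas, which are proved in Section \ref{APP}.

\section{Main Results}

Our arguments do not use the Markov property. From now on the components of $\vk B$ are therefore independent standard fractional Brownian motions (fBm's) with a fixed Hurst index $H\in(0,1)$; the Brownian model is $H=1/2$. Fix $\kappa\ge2$ and $T\in\{1,\infty\}$. We consider an arbitrary sequence of models, each with a scale $u\ge1$, such that:
\begin{itemize}
\item[(A1)] the eigenvalues of $\Sigma$ lie in $[1/\kappa,\kappa]$, and $k\le d\le k^\kappa$;
\item[(A2)] $u(1+t)/\kappa\le u_i+c_it\le\kappa u(1+t)$ for all $i$ and all finite $t\in[0,T]$;
\item[(A3)] $\E{N(t)}\le(1-1/\kappa)k$ for all finite $t\in[0,T]$;
\item[(A4)] $k\to\infty$ and $ku^2=o((ku)^{1/H})$.
\end{itemize}
Condition (A3) says that $k$ failures are atypical; for $k=d$ it follows from (A2). The second part of (A4) is automatic if $u$ is bounded or $H\le1/2$. In the Brownian model $u$ may thus stay fixed or grow at any speed. The symbols $\sim$ and $o(\cdot)$ refer to such sequences, and $\asymp$ means that the ratio eventually lies between positive constants depending only on $\kappa$ and $H$.

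We first define the universal constant. For $\alpha>0$ and $\beta\ge0$ let $x_0=0$, and let $x_1<x_2<\cdots$ and $x_{-1}>x_{-2}>\cdots$ be independent Poisson processes of rate $\alpha$ on $(0,\infty)$ and of rate $\beta$ on $(-\infty,0)$. If $\beta=0$, put $x_i=-\infty$ for $i<0$. Particle $i\in\mathbb Z$ moves along $x_i+B_i(t)$, with independent standard fBm's $B_i$. On bounded time intervals the median of the particles $|i|\le L$ is eventually independent of $L$ (Lemma \ref{L0}). Its limit $\YY(t)$ is the tagged particle of Harris \cite{Har}, see also \cite{DGL}, here with different densities on its two sides. For $\alpha>\beta$ set
$$\HH_\Lambda(\alpha,\beta)=\E{\exp\Big((\alpha-\beta)\sup_{t\in[0,\Lambda]}\YY(t)\Big)}.$$

\begin{lem}\label{LH}
The limit $\HH(\alpha,\beta)=\lim_{\Lambda\to\infty}\HH_\Lambda(\alpha,\beta)/\Lambda$ exists locally uniformly on $\{\alpha>\beta\ge0\}$. It is continuous and positive, $\HH(\alpha,\beta)=\alpha^{1/H}\HH(1,\beta/\alpha)$, and $\HH(1,\cdot)$ is bounded.
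\end{lem}

We put $\HH(\alpha,\beta)=0$ for $\alpha\le\beta$, and $\HH_*=\HH(1,0)$. These quantities depend on $H$ alone. The densities of the barely failed and of the barely solvent components are
$$\rho_\pm(t)=\frac{\#\{i:0<\mp R_i(t)<\varepsilon t^H\}}{\varepsilon t^H},\qquad \varepsilon=\frac{1}{k^{3/4}u}.$$
Our main result is the following.

\begin{theo}\label{T1}
Under (A1)--(A4),
\begin{equation}\label{main}
\psi_k(T)\sim\int_0^T\E{\HH\big(\rho_+(t),\rho_-(t)\big);\,N(t)\ge k}dt\ \asymp\ (ku)^{1/H}\int_0^Tp_k(t)\,dt.
\end{equation}
If moreover
\begin{equation}\label{mono}
T=1\quad\text{and}\quad Hu_i-(1-H)c_i\ge u/\kappa\ \text{ for all } i,
\end{equation}
then $\psi_k(1)\asymp(ku)^{1/H}(ku^2)^{-1}p_k(1)$.
\end{theo}

For general $\Sigma$ we do not claim that $\rho_\pm(t)$ concentrate given $N(t)\ge k$. They do in the two cases below, and then they can be eliminated. Let $q_k(t)$ be the probability density at zero of the $k$th smallest reserve at time $t$.

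\begin{theo}\label{T2}
Assume (A1)--(A4).

i) If $k=d$, then $\displaystyle\psi_d(T)\sim\HH_*\int_0^T\Big(\frac{q_d(t)}{p_d(t)}\Big)^{1/H}p_d(t)\,dt$. If also \eqref{mono} holds, then
\begin{equation}\label{closed}
\psi_d(1)\sim\HH_*\Big(\frac{q_d(1)}{p_d(1)}\Big)^{1/H}\frac{p_d(1)^2}{p_d'(1)}.
\end{equation}

ii) If $\Sigma$ is the identity matrix, then
$$\psi_k(T)\sim\int_0^T\HH\Big(1,\frac{p_{k+1}(t)}{p_k(t)}\Big)\Big(\frac{q_k(t)}{p_k(t)-p_{k+1}(t)}\Big)^{1/H}p_k(t)\,dt.$$
\end{theo}

Both theorems come from a version of Pickands' theorem \cite{Pic} in growing dimension. Let $\vk Z=\Gamma\vk\zeta$, where the $\zeta_i$ are independent centered stationary Gaussian processes with continuous paths, unit variance and a fixed correlation function $r$ such that
$$1-r(s)\sim|s|^{2H}/2\ \ (s\to0),\qquad |r(s)|<1\ \ (s\ne0).$$
On a closed interval $J$ with length in $[1,\kappa]$ take thresholds $\vk b(s)$ satisfying
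\begin{equation}\label{B}
\frac u\kappa-\kappa\le b_i(s)\le\kappa u,\qquad |b_i(s)-b_i(s')|\le\kappa u|s-s'|,\qquad\sum_{i=1}^d\bPhi(b_i(s))\le\Big(1-\frac1\kappa\Big)k.
\end{equation}
Here $\varphi$ and $\Phi=1-\bPhi$ are the standard normal density and distribution function. Let $Y(s)$ be the $k$th largest coordinate of $\vk X(s)=\vk Z(s)-\vk b(s)$, let $q(s)$ be its density at zero, and put
$$p(s)=\pk{Y(s)>0},\qquad\varrho_\pm(s)=\varepsilon^{-1}\#\{i:0<\pm X_i(s)<\varepsilon\},\qquad\vk\varrho=(\varrho_+,\varrho_-).$$

\begin{theo}\label{T3}
Under (A1), (A4) and \eqref{B}, with constants that may also depend on $r$,
$$\pk{\exists s\in J:Y(s)>0}\sim\int_J\E{\HH(\vk\varrho(s));\,Y(s)>0}ds\ \asymp\ (ku)^{1/H}\int_Jp(s)\,ds.$$
\end{theo}

\begin{remark}
i) Neither spectral bound in (A1) can be dropped. Under a fixed positive equi-correlation, with fixed capitals and $k/d\to x<1$, the probability $p_k(1)$ does not tend to zero, so the lower bound of Theorem \ref{T0} fails. If every component is duplicated and $k$ is doubled, then $\psi_k$ is unchanged while the local densities double.\\
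ii) For $T=\infty$, capitals $a_iv$ with $v\ge1$ and $a_i,c_i\in[1/\kappa,\kappa]$ are brought to the form (A2), with $u=v^{1-H}$, by the time change $t\mapsto vt$.\\
iii) As for most classical Pickands constants, we have no closed form for $\HH_*$.
\end{remark}

\section{Examples}

In the three examples below $H=1/2$.

\smallskip
{\bf Example 1} (The multivariate Piterbarg constant): Let $\vk a\in[1/\kappa,\kappa]^d$, let $\tilde{\vk a}$ minimise $\vk x^\top\Sigma^{-1}\vk x$ over $\vk x\ge\vk a$, and put $\vk\lambda=\Sigma^{-1}\tilde{\vk a}$ and $I=\{i:\lambda_i>0\}$. For fixed $d$ and $u_i=a_iu$, by \cite[Thm 2.3]{DHK} the ratio $\psi_d(1)/p_d(1)$ converges as $u\to\infty$ to
$$C(\vk a)=\prod_{i\in I}\lambda_i\int_{\R^{|I|}}\pk{\exists t\ge0:\vk W_I(t)-t\vk a_I>\vk x}e^{\vk\lambda_I^\top\vk x}d\vk x.$$
For every sequence of correlation matrices with spectrum in $[1/\kappa,\kappa]$ we have
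\begin{equation}\label{Ca}
C(\vk a)\sim2\HH_*\frac{(\vk1^\top\vk\lambda)^2}{\vk a^\top\vk\lambda},\qquad d\to\infty.
\end{equation}
Indeed, take $\vk c=\vk0$ and $\vk\lambda_u=u^{-1}\Sigma^{-1}\E{\vk W(1)\mid\vk W(1)>u\vk a}$. Differentiating under the integral gives $q_d(1)/p_d(1)=u\vk1^\top\vk\lambda_u$ and $p_d'(1)/p_d(1)=u^2\vk a^\top\vk\lambda_u/2$. By Laplace's method $\vk\lambda_u\to\vk\lambda$ as $u\to\infty$. So \eqref{Ca} is \eqref{closed} with $u$ growing fast enough with $d$. For instance, $C(\vk1)\sim2\HH_*d(1-z)/(1+z)$ if $\Sigma_{ij}=z^{|i-j|}$ with $|z|<1$, and $C(\vk1)\sim2\HH_*d/(1+z)$ if all correlations equal $z/d$ with $z>-1$.

\smallskip
{\bf Example 2} (Homogeneous portfolios): Let $u_i=u_0$ and $c_i=c_0$ be fixed, with $u_0>|c_0|$. Then $p_k'(t)=(u_0-c_0t)q_k(t)/(2t)$. For any $\Sigma$ as in (A1), formula \eqref{closed} becomes
$$\psi_d(1)\sim-\frac{2\HH_*}{u_0-c_0}\,\frac{\partial}{\partial u_0}\pk{\min_{i\le d}W_i(1)>u_0+c_0},\qquad d\to\infty.$$
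For independent components let $a=\bPhi(u_0+c_0)$ and $k/d\to x\in(a,1]$. Then $N(t)$ is binomial and the measure $p_k'(t)dt/p_k(1)$ concentrates at $t=1$, so Theorem \ref{T2} ii) gives
$$\psi_k(1)\sim\frac{2\HH(1,\vartheta)\varphi(u_0+c_0)}{(1-\vartheta)(u_0-c_0)a}\,k\,p_k(1),\qquad\vartheta=\frac{(1-x)a}{x(1-a)}.$$

\smallskip
{\bf Example 3} (Hitting a correlated orthant): Start $\vk W$ at $\vk x\notin[0,\infty)^d$. The probability that it avoids this orthant up to time $t$ is asymptotic to $V(\vk x)t^{-\theta}$ as $t\to\infty$, where $V$ is positive, harmonic for $\vk W$, homogeneous of degree $2\theta$ and zero on the boundary \cite{BS}. Let $p=\pk{\vk W(1)-\vk W(0)>\vk0}$, and let $q$ be the density at zero of $\min_i(W_i(1)-W_i(0))$. For any $\Sigma$ as in (A1),
\begin{equation}\label{theta}
\theta\sim\HH_*\,q^2/p\asymp d^2p,\qquad d\to\infty.
\end{equation}
To see this we argue as in \cite{AB}. Take $r(s)=e^{-|s|/2}$, $\vk b=\vk0$, $u=1$ and $k=d$, so that $\vk Z$ is an Ornstein--Uhlenbeck process. When $\vk Z$ is killed on the orthant, its ground state is $V$, with eigenvalue $\theta$. Extend $V$ by zero and normalise it by $\E{V(\vk Z(0))^2}=1$. The Gaussian Poincar\'e inequality gives $\mathrm{Var}\,V(\vk Z(0))\le2\theta$. By the spectral theorem, the probability $P_L$ that $\vk Z$ hits the orthant during $[0,L]$ satisfies
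$$(1-2\theta)e^{-\theta L}\le1-P_L\le e^{-\theta L},\qquad\text{hence}\qquad1-e^{-\theta L}\le P_L\le(L+2)\theta.$$
By Theorem \ref{T3} and \eqref{single}, $P_L\sim L\HH_*q^2/p\asymp Ld^2p$, and $p\le2^{-d/\kappa}$ by \eqref{dec}. Since $L$ is arbitrary, \eqref{theta} follows.

For independent components $\theta\sim(2/\pi)\HH_*d^22^{-d}$. The principal Dirichlet eigenvalue $2\theta(2\theta+d-2)$ of the complement of the orthant on the sphere is then asymptotic to $(4/\pi)\HH_*d^32^{-d}$. Humbert and Raschel \cite{HR} placed it between $cd2^{-d}$ and $Cd^32^{-d}$ and asked about linear images of the orthant, which \eqref{theta} covers in the well-conditioned case. As a non-rigorous check, the simulated exponents in \cite[Table III]{BK}, divided by $(2/\pi)d^22^{-d}$, lie between $0.18$ and $0.20$ for $6\le d\le10$.

\section{Proofs}

Below $k$ is sufficiently large, and $c,C$ are positive constants that depend only on $\kappa,H,r$ and on parameters shown as subscripts. We set
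$$D=ku,\qquad\tau=D^{-1/H},\qquad m=\varepsilon D=k^{1/4}.$$
The local units of space and time are $1/D$ and $\tau$. By (A4), $ku^2\tau\to0$.

We use the following facts about $\vk Z\sim N(\vk0,\Sigma)$. Since the eigenvalues of $\Sigma$ are at most $\kappa$, by \cite[Thm 1]{CDP} all measurable $f_i\ge0$ satisfy
\begin{equation}\label{dec}
\E{\prod_if_i(Z_i)}\le\prod_i\big(\E{f_i(Z_i)^\kappa}\big)^{1/\kappa}.
\end{equation}
Next let $\vk Z^\gamma=\gamma\vk Z+\sqrt{1-\gamma^2}\vk Z'$, with $\vk Z'$ an independent copy of $\vk Z$ and $|\gamma|\le1$. Write $f_{(n)}$ for the projection of a square-integrable $f$ on the $n$th Wiener chaos. Mehler's formula and Nelson's hypercontractivity theorem \cite[Ch.\ 4, 5]{Jan} give
\begin{equation}\label{meh}
\E{f(\vk Z)g(\vk Z^\gamma)}=\sum_{n\ge0}\gamma^n\langle f_{(n)},g_{(n)}\rangle,\qquad\pk{\vk Z\in A,\vk Z^\gamma\in A}\le\pk{\vk Z\in A}^{2/(1+|\gamma|)}.
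\end{equation}

\subsection{Proof of Theorem \ref{T3} and Lemma \ref{LH}}
The outline is that of the double-sum method \cite{Pic,Pit}. Its usual inputs come from explicit Gaussian tail asymptotics, which are not available here, so each estimate is instead made relative to the unknown probability $p(s)$.

The first three lemmas concern one time $s\in J$, which we omit from the notation. Put $\vk h(\vk x)=\Sigma^{-1}(\vk x+\vk b)$ and
$$\Omega=\{\vk x:|\vk h_\II(\vk x)|\le C_0u\sqrt k\text{ whenever }|\II|\le k\},\qquad n_\ell=\#\{i:|DX_i|<\ell\}.$$

\begin{lem}\label{L1}
For a suitable constant $C_0$:
\begin{itemize}
\item[i)] $p\ge e^{-Cku^2}$, $\binom dk\le e^{Cku^2}$ and $\pk{\vk X\notin\Omega}\le e^{-k}p$;
\item[ii)] $\pk{DY>-y}\le2e^{Cy}p$ for $y\ge0$;
\item[iii)] $\E{e^{n_\ell/2};\,|DY|<\ell/2,\ \vk X\in\Omega}\le e^{C\ell}p$ for $1\le\ell\le m$.
\end{itemize}
\end{lem}

\begin{lem}\label{L2}
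There is a constant $c_*>0$ such that $\pk{DY>y}\le e^{-c_*y}p$ for $0\le y\le ku^2$.
\end{lem}

\begin{lem}\label{L3}
For a suitable constant $C_*$ let $\KK=\{(\alpha,\beta):\beta\ge0,\ \alpha-\beta\ge c_*/2,\ \alpha+\beta\le C_*\}$. Every sequence of models and times has a subsequence along which, for some probability measure $\Pi$ on $\KK$ and every $R\ge0$,
$$p^{-1}\pk{DY\in dy,\ \vk\varrho/D\in d\alpha\,d\beta}\to(\alpha-\beta)e^{-(\alpha-\beta)y}dy\,\Pi(d\alpha,d\beta)$$
weakly as finite measures on $\{y>-R\}$. Moreover, uniformly in $s$,
\begin{equation}\label{UI}
\E{1+(\varrho_+/D)^{1/H};\,Y>0,\ \vk\varrho/D\notin\KK}=o(p).
\end{equation}
\end{lem}

For $[s,s+\Lambda\tau]\subset J$ let $E_s^\Lambda$ be the event that $Y$ is positive somewhere on this interval.

\begin{lem}\label{L4}
Fix $\Lambda>0$. Uniformly in $s$ and $R\ge2$,
\begin{align}
\pk{E_s^\Lambda,\ DY(s)\le-R}&\le C_\Lambda e^{-R}p(s),\label{far}\\
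\pk{E_s^\Lambda}&=\E{\HH_\Lambda(\vk\varrho(s)/D);\,Y(s)>0,\ \vk\varrho(s)/D\in\KK}+o(p(s)).\label{loc}
\end{align}
\end{lem}

\begin{lem}\label{L5}
Fix $R\ge2$ and $\eta>0$. For large $k$ there are a Borel set $G\subset\R^d$ and numbers $\chi(t)\ge0$, $t=1,2,\ldots$, with $\sum_tt\chi(t)\le C_{R,\eta}$, such that for all $s$ and $s+t\tau$ in $J$
\begin{align}
\pk{DY(s)>-R,\ \vk X(s)\notin G}&\le\eta p(s),\label{good}\\
\pk{\vk X(s)\in G,\ \vk X(s+t\tau)\in G}&\le\chi(t)\sqrt{p(s)p(s+t\tau)}.\label{ret}
\end{align}
\end{lem}

Write $P_J$ for the probability in Theorem \ref{T3}, and $\MM=\tau^{-1}\int_Jp(s)ds$. By \eqref{B} and Lemma \ref{L1} ii),
\begin{equation}\label{reg}
p(s')\le Cp(s)\qquad\text{if }|s-s'|\le1/(ku^2).
\end{equation}
In particular $\max_Jp\le Cku^2\tau\MM=o(\MM)$.

Fix $\eta\in(0,1/4)$. By \eqref{far} and \eqref{good} we can choose $R$, and then $G$, so that
$$\pk{E_s^1,\ \vk X(s)\notin G}\le2\eta p(s).$$
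Fix an integer $\Lambda\ge1$. For an offset $\omega\in[0,\Lambda\tau)$ let $s_l$ run through the points of $\omega+\Lambda\tau\mathbb Z$ whose blocks $[s_l,s_l+\Lambda\tau]$ lie in $J$. The two remaining ends of $J$ contribute at most $C_\Lambda\max_Jp$, so
$$P_J\le\sum_l\pk{E_{s_l}^\Lambda}+o(\MM).$$
For a lower bound put
$$F_l=\bigcup_{i=0}^{\Lambda-1}\big(E^1_{s_l+i\tau}\cap\{\vk X(s_l+i\tau)\in G\}\big).$$
By \eqref{reg}, $\pk{F_l}\ge\pk{E^\Lambda_{s_l}}-C\eta\Lambda p(s_l)$. A shift by $t\tau$ in a given direction moves at most $t$ of the points $s_l+i\tau$ into another block. Hence \eqref{ret}, \eqref{reg} and $2\sqrt{pp'}\le p+p'$ give
$$\sum_{l<l'}\pk{F_l\cap F_{l'}}\le C\sum_lp(s_l)\sum_tt\chi(t)\le C_\eta\sum_lp(s_l).$$
We apply the Bonferroni inequality, average over $\omega$ and use \eqref{loc}. This yields
\begin{equation}\label{sand}
\Psi_\Lambda-\delta(\Lambda)-o(1)\le P_J/\MM\le\Psi_\Lambda+o(1),
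\end{equation}
where $\delta(\Lambda)=\inf_\eta(C\eta+C_\eta/\Lambda)\to0$ as $\Lambda\to\infty$, and
$$\Psi_\Lambda=\frac{\int_J\E{\Lambda^{-1}\HH_\Lambda(\vk\varrho(s)/D);\,Y(s)>0,\ \vk\varrho(s)/D\in\KK}ds}{\int_Jp(s)ds}.$$
The Bonferroni inequality for the events $\{Y(s_l)>0,\vk X(s_l)\in G\}$ similarly gives $P_J\ge(1-\eta-C_\eta/\Lambda)\sum_lp(s_l)$. Fixing $\eta$ and a large $\Lambda$, and averaging over $\omega$, we get
\begin{equation}\label{low}
P_J\ge c\MM.
\end{equation}

We now prove Lemma \ref{LH}, which has not been used so far. Fix $\vartheta_0<1$. For $\vartheta\in[0,\vartheta_0]$ consider independent components with
$$r(s)=e^{-|s|^{2H}/2},\qquad\vk b=\vk0,\qquad u=1,\qquad J=[0,1],\qquad d=\lfloor(1+\vartheta)k\rfloor.$$
These models are admissible with $\kappa=2/(1-\vartheta_0)$. Given $Y>0$, the number of positive coordinates exceeds $k$ by an amount with a geometric tail. Given that number, $\varepsilon\varrho_\pm$ are binomial. Thus $\vk\varrho/D\to(\alpha_0,\vartheta\alpha_0)$ in conditional probability, with $\alpha_0=2\varphi(0)$. Since $\HH_\Lambda$ is continuous (Lemma \ref{L0}), $\Psi_\Lambda\to\HH_\Lambda(\alpha_0,\vartheta\alpha_0)/\Lambda$. By \eqref{sand} and \eqref{low}, at the point $(\alpha_0,\vartheta\alpha_0)$ and for all positive integers $\Lambda,\Lambda'$,
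$$\HH_{\Lambda'}/\Lambda'\ge\max\big(c,\ \HH_\Lambda/\Lambda-\delta(\Lambda)\big).$$
So along the integers $\HH_\Lambda/\Lambda$ converges, uniformly in $\vartheta\le\vartheta_0$, to its infimum. The infimum is positive and at most $\HH_1(\alpha_0,\vartheta\alpha_0)$, which is bounded over $\vartheta<1$ by Lemma \ref{L0}. Finally, $\HH_\Lambda$ increases with $\Lambda$, and self-similarity gives $\HH_\Lambda(a\alpha,a\beta)=\HH_{a^{1/H}\Lambda}(\alpha,\beta)$ for $a>0$. Lemma \ref{LH} follows.

Return to a general sequence of models and let $\Lambda\to\infty$ in \eqref{sand}. The convergence $\HH_\Lambda/\Lambda\to\HH$ is uniform on $\KK$, the restriction to $\KK$ is removed by \eqref{UI}, and $\HH(\vk\varrho/D)=\tau\HH(\vk\varrho)$. Therefore
$$P_J=\int_J\E{\HH(\vk\varrho(s));\,Y(s)>0}ds+o(\MM).$$
Since $P_J\asymp\MM$ by \eqref{sand} and \eqref{low}, the theorem is proved. \QED

\subsection{Proof of Theorems \ref{T1} and \ref{T0}}
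Put $t=e^s$, $\vk Z(s)=t^{-H}\vk W(t)$ and $b_i(s)=t^{-H}(u_i+c_it)$. Then $\vk Z$ is stationary, with the admissible correlation function $r(s)=\cosh(Hs)-\frac12(2\sinh(|s|/2))^{2H}$. Further,
$$\{Y(s)>0\}=\{N(t)\ge k\},\qquad\HH(\vk\varrho(s))\,ds=\HH(\rho_+(t),\rho_-(t))\,dt.$$
For fixed $L\ge e$, condition \eqref{B} holds on the range $1/L\le t\le\min(L,T)$ with a larger $\kappa$. So Theorem \ref{T3} gives \eqref{main} with all three expressions restricted to this range. It remains to discard the set $\TT$ of the other times in $(0,T)$.

If $N(t)\ge k$, then $\sum_{i\in\II}W_i(t)>ku(1+t)/\kappa$ for some $\II$ with $k$ elements. This sum is a standard fBm $B$ times a constant not exceeding $\sqrt{\kappa k}$. The process $B(t)/(1+t)$ is almost surely bounded, and its standard deviation is at most $\max(t,1/t)^{-H_0}$, where $H_0=\min(H,1-H)$. The Borell--TIS inequality \cite[Thm 2.1.1]{AT} and Lemma \ref{L1} i) at $t=1$ give, with constants independent of $L$,
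$$\pk{\exists t\in\TT:N(t)\ge k}\le e^{ku^2(C-cL^{2H_0})},\qquad p_k(t)\le e^{ku^2(C-c\max(t,1/t)^{2H_0})},$$
while $\psi_k(T)\ge p_k(1)\ge e^{-Cku^2}$. Hence for a large $L=L(\kappa,H)$
\begin{equation}\label{tail}
\pk{\exists t\in\TT:N(t)\ge k}+\int_\TT(t+1/t)^{2+1/H}p_k(t)\,dt\le e^{-ku^2}\psi_k(T).
\end{equation}
Since $\HH(\rho_+(t),\rho_-(t))\le C(dku)^{1/H}/t$, this proves \eqref{main}.

Under \eqref{mono} we have $-b_i'(s)=t^{-H}(Hu_i-(1-H)c_it)\ge Hu/\kappa$ for $s\le0$. Thus $b_i(s)\ge b_i(0)+Hu(1-t)/\kappa$, and Lemma \ref{L2} gives
\begin{equation}\label{decay}
p_k(t)\le e^{-cku^2(1-t)}p_k(1),\qquad0<t\le1.
\end{equation}
Together with \eqref{reg} this shows that $\int_0^1p_k(t)dt\asymp p_k(1)/(ku^2)$, which completes the proof of Theorem \ref{T1}. Under the hypotheses of Theorem \ref{T0} the thresholds decrease in time, so (A1)--(A3) and \eqref{mono} hold with $2\kappa$ in place of $\kappa$. As the sequence of models was arbitrary, Theorem \ref{T0} is the case $H=1/2$. \QED

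\subsection{Proof of Theorem \ref{T2}}
In both cases we show that the measure $\Pi$ of Lemma \ref{L3} is a point mass, and we identify it.

\underline{\bf Case $k=d$.} Let $F(\vk b)=-\ln\pk{\vk Z>\vk b}$. This function is convex by Pr\'ekopa's theorem. The function $\vk b^\top\Sigma^{-1}\vk b/2-F(\vk b)$ is the logarithm of a Laplace transform, so it is convex too. Hence $\nabla F$ is $\kappa$-Lipschitz. Its entries are non-negative and $\vk1^\top\nabla F=q/p$. It follows that
$$\pk{DY>y}/p=\exp\big(-yq/(pD)+O(y^2/d)\big).$$
By Lemma \ref{L3} the left side converges along the subsequence to $\int e^{-(\alpha-\beta)y}d\Pi$ for all $y\ge0$. So $\alpha-\beta=\lim q/(pD)$ holds $\Pi$-almost surely. Also $\beta=0$, because $\varrho_-=0$ on $\{Y>0\}$. Therefore, uniformly on $J$,
\begin{equation}\label{single}
q/p\asymp D,\qquad\E{\HH(\vk\varrho);\,Y>0}\sim\HH_*(q/p)^{1/H}p.
\end{equation}

\underline{\bf Independent components.} Let $A$ be the event that exactly $k$ coordinates of $\vk X$ are positive. By property (U) in the proof of Lemma \ref{L3}, given $DY=y>0$ and limiting densities $(\alpha,\beta)$, the probability of $A$ tends to $e^{-\beta y}$. Integrating over $y$ gives
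$$p^{-1}\pk{A,\ \vk\varrho/D\in d\alpha\,d\beta}\to(1-\beta/\alpha)\,\Pi(d\alpha,d\beta).$$
Independent Bernoulli variables conditioned on their sum are pairwise non-positively correlated, by Newton's inequality for elementary symmetric polynomials. So, given $A$, each of the counts $m\varrho_\pm/D$ has variance at most its mean. By tightness of $\vk\varrho/D$ the means are $O(m)$, and hence $\vk\varrho/D$ concentrates at its conditional mean. Thus $\Pi$ is a point mass at some $(\alpha,\beta)$, and $\pk A/p\to1-\beta/\alpha$. Since $\varepsilon u\to0$,
\begin{equation}\label{ind}
\alpha D\sim\E{\varrho_+\mid A}\sim\sum_i\pk{X_i>0\mid A}\frac{\varphi(b_i)}{\bPhi(b_i)}=\frac q{\pk A}.
\end{equation}

Inserting these facts in \eqref{main}, with $q(s)=t^Hq_k(t)$, gives the two integral formulas, provided $\TT$ is negligible in them. This follows from \eqref{tail}, because $q/p$ in the first case and $q/\pk A$ in the second are at most $Cd(1+\max_ib_i)$ at all times. In the second case this is visible from the equality in \eqref{ind}. In the first, $q/p=\E{\vk1^\top\Sigma^{-1}\vk Z\mid\vk Z>\vk b}\le\sqrt{2\kappa d\ln(1/p)}$, and $\ln(1/p)\le Cd(1+\max_ib_i)^2$ as in the proof of Lemma \ref{L1} i).

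Finally let $k=d$ and assume \eqref{mono}. For $|s|=O(1/(du^2))$ the Lipschitz property shows that $\nabla F(\vk b(s))-\nabla F(\vk b(0))$ has $\ell^1$-norm $O(1)=o(D)$. The entries of $-\vk b'(s)$ are of order $u$ and change by $o(u)$. So both $q/p=\vk1^\top\nabla F\asymp D$ and $p'/p=-\vk b'^\top\nabla F\asymp du^2$ are asymptotically constant on this range. Dominated convergence, justified by \eqref{decay} and \eqref{single}, gives \eqref{closed}. \QED

\section{Appendix}\label{APP}

\begin{lem}\label{L0}
Fix $\Lambda>0$. Almost surely, the median of the particles $|i|\le L$ on $[0,\Lambda]$ does not depend on $L$ for large $L$. Realise the Poisson processes by rescaling two processes of rate one. Then $\sup_{[0,\Lambda]}\YY$ is almost surely continuous in $(\alpha,\beta)$, and for bounded $\beta$ it is dominated by one variable with a Gaussian tail. In particular $\HH_\Lambda$ is continuous, and bounded on bounded sets.
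\end{lem}

\prooflem{L0} Let $\alpha,\beta\le a$ and $B^*=\sup_{[0,\Lambda]}B_0$. The particles $i\le0$ stay below the highest point $K_+$ that they reach when $\beta=a$, and
$$\pk{K_+>y}\le\pk{B^*>y}+a\int_y^\infty\pk{B^*>z}dz.$$
Likewise the particles $i\ge0$ stay above some finite $K_-$. Every median therefore lies in $[K_-,K_+]$. By the Borel--Cantelli lemma only finitely many particles can visit this interval, uniformly in $\alpha,\beta\le a$. Adding one particle above it and one below it does not change the median. All claims follow. \QED

\prooflem{L1} i) Fix $\II$ with $k$ elements. The density of $\vk X_\II$ on $[0,1]^k$ is at least $e^{-Cku^2}$, which bounds $p$ from below. By \eqref{B}, $d\,\bPhi(\kappa u)\le k$, so $\binom dk\le(ed/k)^k\le e^{Cku^2}$. The vector $\vk h(\vk X)$ is centered Gaussian with covariance $\Sigma^{-1}$, hence $\E{\exp(|\vk h_\II(\vk X)|^2/(4\kappa))}\le2^{k/2}$. Markov's inequality and a union bound over $\II$ give the third claim for large $C_0$.

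For ii) and iii) let $f$ be the density of $\vk X$, so that
$$\ln\frac{f(\vk x+\vk v)}{f(\vk x)}=-\vk h(\vk x)^\top\vk v-\tfrac12\vk v^\top\Sigma^{-1}\vk v.$$
Suppose that $\vk x\in\Omega$, and that $\vk v$ has at most $K$ non-zero entries, with $K\ge k$, all of modulus at most $a\le u$. Splitting these entries into groups of size at most $k$, we get
\begin{equation}\label{shift}
f(\vk x+\vk v)\ge e^{-CKau}f(\vk x).
\end{equation}

ii) By i) we may assume $y\le ku^2$. Add $y/D$ to the $k$ largest coordinates of $\vk x$. On vectors with distinct coordinates this map is injective, preserves Lebesgue measure and raises the $k$th largest coordinate by $y/D$. By \eqref{shift}, $\pk{DY>-y,\vk X\in\Omega}\le e^{Cy}p$. Now use i).

iii) Apply to each coordinate the increasing bijection
$$x\mapsto x+\min\{(x+\ell/D)^+,\,2\ell/D\}.$$
It sends $-\ell/(2D)$ to $0$, and the resulting map of $\R^d$ has Jacobian $2^{n_\ell}$. On $\{|DY|<\ell/2\}$ it moves at most $k+n_\ell$ coordinates. By \eqref{shift},
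$$p\ge\E{2^{n_\ell}e^{-C\ell(1+n_\ell/k)};\,|DY|<\ell/2,\ \vk X\in\Omega}.$$
Since $\ln2-C\ell/k\ge1/2$ for large $k$, the claim follows. \QED

\prooflem{L2} It suffices to prove
\begin{equation}\label{haz}
q\ge cDp.
\end{equation}
Indeed, for $0\le y\le ku^2$ the thresholds $\vk b+y\vk1/D$ satisfy \eqref{B} with $\kappa+1$, so \eqref{haz} bounds the hazard rate of $DY$ from below on this range.

Let $A=\{\vk z:z_i>b_i\text{ for at least }k\text{ indices}\}$. Up to null sets, its boundary consists of the faces $A_i$ on which $z_i=b_i$ and exactly $k-1$ other coordinates exceed their thresholds. With $\varphi_\Sigma$ the density of $\vk Z$, we have $q=\sum_i\int_{A_i}\varphi_\Sigma$. For a bounded Lipschitz vector field $\vk V$ the divergence theorem gives
\begin{equation}\label{div}
\int_A\big(\vk z^\top\Sigma^{-1}\vk V-\operatorname{div}\vk V\big)\varphi_\Sigma\,d\vk z=\sum_i\int_{A_i}V_i\,\varphi_\Sigma.
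\end{equation}
We shall construct $\vk V$ such that the bracket is at least $ck$ almost everywhere on $A$, while $V_i\le C/u$ on $A_i$. This implies \eqref{haz}.

\emph{Step 1: one coordinate.} For a threshold $b=b_i$ let
$$v(z)=\Phi(\min(z,b))\,\bPhi(\max(z,b))/\varphi(z).$$
This is the solution of Stein's equation $zv-v'=1_{\{z>b\}}-\bPhi(b)$, see \cite[Ch.\ 2]{CGS}. It is maximal at $b$, and the usual bounds on Mills' ratio give $0<v\le C/u$, $|z|v\le1$ and $|v'|\le2$. We claim that
\begin{equation}\label{one}
uzv^2\ge u^2v^2/(4\kappa)-C\bPhi(b),\qquad z\in\R.
\end{equation}
If $u\le2\kappa^2$, this holds because $\bPhi(b)\ge c$ and the other terms are bounded. Otherwise $b\ge u/(2\kappa)$, and \eqref{one} is clear for $z\ge b/2$. For $0\le z<b/2$ we have $v\le C\bPhi(b)e^{b^2/8}$, and for $z<0$ we have $v\le C\bPhi(b)/(1+|z|)$. In both ranges $(u|z|+u^2)v^2\le Cb^2e^{b^2/4}\bPhi(b)^2\le C\bPhi(b)$, which proves \eqref{one}.

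Put $w=v-\eta uv^2$, with $\eta>0$ so small that $\eta uv\le1$. Then $0\le w\le v$, $|w'|\le2$, and
\begin{align*}
zw-w'&=(1-2\eta uv)\big(1_{\{z>b\}}-\bPhi(b)\big)+\eta uzv^2\\
&\ge(1-C\eta)1_{\{z>b\}}-(1+C\eta)\bPhi(b)+c\eta u^2w^2.
\end{align*}
Let $\vk w(\vk z)=(w_i(z_i))_{i\le d}$, where $w_i$ corresponds to $b_i$. We sum over $i$, use the last condition in \eqref{B} and fix a small $\eta$. This gives
\begin{equation}\label{stein}
\sum_i(z_iw_i-w_i')\ge c(k+u^2|\vk w|^2)\qquad\text{on }A.
\end{equation}

\emph{Step 2: truncation.} For $\vk V=\Sigma\vk w$ the bracket in \eqref{div} equals the left side of \eqref{stein}, but single entries of $\Sigma\vk w$ may be much larger than $1/u$. We therefore take $M\ge1$ and define $\vk V(\vk z)$ as the minimiser of
$$\tfrac12\vk V^\top\Sigma^{-1}\vk V-\vk w^\top\vk V\quad\text{subject to}\quad|V_i|\le a_i:=M(u+|z_i|)/u^2,\quad i\le d.$$
Let $S=\{i:|V_i|=a_i\}$ and $Q=\Sigma^{-1}$. The optimality conditions read $Q\vk V=\vk w-\vk\xi$, where $\vk\xi$ vanishes outside $S$ and $\vk\xi^\top\vk V\ge0$. They imply $|\vk V|\le\kappa|\vk w|$ and $|\vk\xi|\le C|\vk w|$. Since $\sum_{i\in S}a_i^2\le|\vk V|^2$,
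\begin{equation}\label{S}
|S|\le Cu^2|\vk w|^2/M^2,\qquad|\vk z^\top\vk\xi|\le|\vk z_S|\,|\vk\xi|\le Cu^2|\vk w|^2/M.
\end{equation}
Given $S$ and the signs of $\vk V_S$, we have
$$V_i=\pm a_i\ \ (i\in S),\qquad\vk V_{S^c}=(Q_{S^cS^c})^{-1}(\vk w_{S^c}-Q_{S^cS}\vk V_S).$$
The minimiser is thus a continuous selection among finitely many linear functions of $(\vk w,\vk a)$. So it is Lipschitz in $\vk z$, and almost everywhere its derivative is that of the selected formula:
$$\operatorname{div}\vk V=\sum_{i\in S}\pm\partial_ia_i+\sum_{i\notin S}\big((Q_{S^cS^c})^{-1}\big)_{ii}\,w_i'.$$
By the Schur complement formula, $\Sigma_{S^cS^c}-(Q_{S^cS^c})^{-1}$ is positive semidefinite, with rank at most $|S|$ and norm at most $\kappa$. Its trace is therefore at most $\kappa|S|$. As $\Sigma_{ii}=1$ and $|\partial_ia_i|\le M$, we obtain $|\operatorname{div}\vk V-\sum_iw_i'|\le CM|S|$. With \eqref{stein} and \eqref{S},
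$$\vk z^\top\Sigma^{-1}\vk V-\operatorname{div}\vk V\ge c(k+u^2|\vk w|^2)-Cu^2|\vk w|^2/M\ge ck\qquad\text{on }A,$$
once $M$ is a large constant. On $A_i$ we have $V_i\le M(u+|b_i|)/u^2\le C/u$, as required. \QED

\prooflem{L3} Let
$$I=\{i:|X_i|<\varepsilon\},\qquad n=|I|,\qquad j=k-\#\{i:X_i\ge\varepsilon\},\qquad(\hat\alpha,\hat\beta)=\Big(\frac jm,\frac{n-j}m\Big).$$
These are measurable with respect to the $\sigma$-field $\GG$ generated by $I$ and $(X_i)_{i\notin I}$. Given $\GG$, the vector $\vk X$ ranges over an $n$-dimensional cube of side $2\varepsilon$, with density proportional to $f$. Let $\EE\in\GG$ be the event that $1\le j\le n\le C_*m$ and that this cube meets $\Omega$. Lemma \ref{L1} i) and iii) with $\ell=m$, together with Lemma \ref{L2}, give for large $C_*$
\begin{equation}\label{Ec}
\pk{DY>-m/2,\ \EE^c}\le3e^{-cm}p.
\end{equation}
On $\EE$, expanding $\ln f$ about a point of the cube that lies in $\Omega$ shows that its oscillation over the cube is at most
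$$Cu\sqrt k\,\varepsilon\sqrt n+C\varepsilon^2n\le Ck^{-1/8}.$$
So on $\EE$ all probabilities change only by a factor $1+O(k^{-1/8})$ if we take $\vk X$ to be uniform on the cube given $\GG$. We do so whenever we work on $\EE$. Then $Y$ is the $j$th largest of $n$ independent uniform variables, and the following holds.
\begin{itemize}
\item[(U)] Given $\GG$ and $DY=y$, the points $DX_i$, $i\in I$, consist of $y$, of $j-1$ independent uniform points in $(y,m)$, and of $n-j$ independent uniform points in $(-m,y)$. The labels in $I$ are assigned to them by an independent uniform bijection.
\end{itemize}
If $g_0$ is the conditional density of $DY$ at zero given $\GG$, then its conditional density at $y$ is
\begin{equation}\label{beta}
g_0(1-y/m)^{j-1}(1+y/m)^{n-j}=g_0e^{-(\hat\alpha-\hat\beta)y}(1+o(1)),
\end{equation}
uniformly on $\EE$ and for bounded $y$.

The measures $\mu_k=p^{-1}\mathbb E\{g_0;\,\EE,\ (\hat\alpha,\hat\beta)\in\cdot\,\}$ live on a fixed compact triangle. Integrating \eqref{beta} over $[0,1]$ shows that their masses are bounded, so $\mu_k\to\mu$ weakly along a subsequence. By \eqref{Ec}, \eqref{beta} and Lemma \ref{L2},
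$$\iint_y^\infty e^{-(\alpha-\beta)z}dz\,\mu(d\alpha,d\beta)=\lim\frac{\pk{DY>y}}p\le e^{-c_*y},\qquad y\ge0.$$
Letting $y\to\infty$ shows that $\alpha-\beta\ge c_*$ holds $\mu$-almost everywhere. Taking $y=0$ shows that $\Pi=\mu/(\alpha-\beta)$ is a probability measure. This proves the asserted convergence with $(\hat\alpha,\hat\beta)$ in place of $\vk\varrho/D$. The entries of these two pairs differ by at most $1/m$ times the number of points $DX_i$ between $0$ and $DY$, which is tight by (U). So the convergence holds for $\vk\varrho/D$ as well.

On $\EE$ we have $(\varrho_++\varrho_-)/D\le C_*$, and $\Pi$ is carried by $\{\alpha-\beta\ge c_*\}$. Off $\EE$ we use \eqref{Ec} and $\varrho_+/D\le d\le k^\kappa$. This gives \eqref{UI}. \QED

\prooflem{L4} For $t\in[0,\Lambda]$ write
$$\frac{D\vk X(s+t\tau)}{r(t\tau)}=D\vk X(s)+\vk U(t)+\vk e(t),\qquad\vk U(t)=D\Big(\frac{\vk Z(s+t\tau)}{r(t\tau)}-\vk Z(s)\Big).$$
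The event $E_s^\Lambda$ says that the $k$th largest coordinate of this vector is positive for some $t$. The function $\vk e$ is deterministic, and its entries are at most $C_\Lambda Du(\tau+D^{-2})=o(1)$ in modulus. The process $\vk U$ is independent of $\vk X=\vk X(s)$, and
$$\mathrm{Cov}(U_i(t),U_{i'}(t'))=\Sigma_{ii'}\,D^2\Big(\frac{r((t-t')\tau)}{r(t\tau)r(t'\tau)}-1\Big).$$
The factor after $\Sigma_{ii'}$ converges to the covariance of a standard fBm. Also $\E{(U_i(t)-U_i(t'))^2}\le C|t-t'|^{2H}$. So the $U_i$ are tight in $C[0,\Lambda]$, and the Dudley and Borell--TIS inequalities \cite{AT} give
\begin{equation}\label{U}
\pk{\sup_{[0,\Lambda]}|U_i|>y}\le C_\Lambda e^{-y^2/C_\Lambda},\qquad y\ge0.
\end{equation}

\emph{Proof of \eqref{far}.} Let $\Xi_\ell=\#\{i:-\ell<DX_i\le DY\le0\}$. Then $\E{\Xi_\ell}\le Ce^{C\ell}p$ for $\ell\ge1$. For $2\ell\le m$ this follows from Lemma \ref{L1} i) and iii), since $\Xi_\ell\le n_{2\ell}1_{\{|DY|<\ell\}}$. For $2\ell>m$ it follows from Lemma \ref{L1} ii), since $\Xi_\ell\le d\le e^\ell$. If $E_s^\Lambda$ occurs, then some coordinate with $X_i\le Y$ becomes positive. Hence the left side of \eqref{far} is at most
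$$\sum_{\ell\in\mathbb N,\ \ell>R}\E{\Xi_\ell}\,\pk{\sup_{[0,\Lambda]}U_1>\ell-2}\le C_\Lambda e^{-R}p.$$

\emph{Proof of \eqref{loc}.} It suffices to argue along a subsequence as in Lemma \ref{L3}. Work on $\EE$, condition on $\GG$ and on $DY=y$ with $y$ fixed, and suppose that $(\hat\alpha,\hat\beta)\to(\alpha,\beta)\in\KK$. Regard the coordinates of $D\vk X-y\vk1+\vk U(t)$ as particles. Number them in increasing order of their initial positions, with particle $0$ at the origin, and place missing particles at $-\infty$.

By (U), the initial positions of the particles $|i|\le L$ converge in law to the points $x_i$ of Section 2. Any two particles that come from $I$ carry a uniformly chosen pair of labels, so the mean square of their correlation coefficient is
$$\frac1{n(n-1)}\sum_{i\ne i'\in I}\Sigma_{ii'}^2\le\frac{\max_i(\Sigma^2)_{ii}}{n-1}\le\frac{\kappa^2}{n-1}\to0.$$
Their displacements therefore converge jointly to independent fBm's, independent of the positions.

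Apart from particle $0$, the initial positions from $I$ have intensity at most $C$. The other particles, at most $d\le k^\kappa$ in number, start at distance at least $m-|y|$ from the origin. Given $\eta>0$, by \eqref{U} and a union bound we can choose $K$, and then $L$, such that for large $k$ the following hold on $[0,\Lambda]$ with probability at least $1-\eta$:
\begin{itemize}
\item the particles $i\le0$ stay below $K$, and the particles $i\ge0$ stay above $-K$;
\item no particle with $|i|>L$ visits $[-K,K]$.
\end{itemize}
On this event the $k$th largest position is the median of the particles $|i|\le L$. By Lemma \ref{L0}, its supremum over $[0,\Lambda]$ converges in law to $\YY^*=\sup_{[0,\Lambda]}\YY$. So the conditional probability of $E_s^\Lambda$ tends to $\pk{\YY^*>-y}$ for all but countably many $y$.

Integrate over $|y|<R$ against $e^{-(\hat\alpha-\hat\beta)y}$. The limit is continuous in $(\alpha,\beta)$ and the sequence of conditionings was arbitrary, so this convergence is uniform on $\EE\cap\{(\hat\alpha,\hat\beta)\in\KK\}$. Now use \eqref{Ec}, \eqref{beta} and $\mu_k\to\mu$, and let $R\to\infty$ by means of \eqref{far} and Lemma \ref{L2}. We get
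$$\frac{\pk{E_s^\Lambda}}p\to\iint_\R(\alpha-\beta)e^{-(\alpha-\beta)y}\pk{\YY^*>-y}dy\,\Pi(d\alpha,d\beta)=\int\HH_\Lambda\,d\Pi.$$
By Lemma \ref{L3}, the expectation in \eqref{loc} divided by $p$ has the same limit. \QED

\prooflem{L5} For $\vk x\in\R^d$ put $\nu(y)=\#\{i:Dx_i>y-2R\}-k$. For $M\ge1$, let $G$ consist of the $\vk x$ that have at least $k$ coordinates above $-R/D$ and satisfy
\begin{equation}\label{G}
\nu(y)+\nu(-y)\le M-c_*y/4,\qquad\nu(-y)-\nu(y)\le M+(C_*+c_*)y,\qquad0\le y\le m/2.
\end{equation}

\emph{Proof of \eqref{good}.} By Lemma \ref{L2} and the proof of Lemma \ref{L3}, for large $R'$ the event $\{DY>-R\}$ lies in $\EE\cap\{(\hat\alpha,\hat\beta)\in\KK,\ DY<R'\}$, up to a set of probability at most $\eta p/2$. On this intersection we condition as in (U). Then $\nu(y)$ is binomial up to sign and a shift by one, and its mean is $-\hat\alpha y^++\hat\beta y^-+O(R+R')$. Apply Bernstein's inequality at each integer $y$, sum the bounds, and use the monotonicity of $\nu$ between integers. For $M$ large in terms of $R+R'$, with conditional probability at least $1-Ce^{-cM}$,
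$$|\nu(y)+\hat\alpha y^+-\hat\beta y^-|\le M/2+c_*|y|/8\qquad\text{for all }|y|\le m/2.$$
This implies \eqref{G}. Since $\pk{DY>-R}\le C_Rp$, we obtain \eqref{good} for a large $M=M(R,\eta)$.

\emph{Proof of \eqref{ret}.} For $\gamma\in[0,1]$ let
$$g_s(\gamma)=\pk{\vk Z-\vk b(s)\in G,\ \vk Z^\gamma-\vk b(s)\in G}.$$
By \eqref{meh}, $g_s$ is non-decreasing. By \eqref{meh} and the Cauchy--Schwarz inequality, the left side of \eqref{ret} is at most $\sqrt{g_s(\gamma)g_{s+t\tau}(\gamma)}$ with $\gamma=|r(t\tau)|$. It therefore suffices to bound $g_s(\gamma)$. The monotonicity will let us use only the local information \eqref{G}.

Put $\sigma=D\sqrt{\gamma^{-2}-1}$ and suppose first that $\sigma\le\sqrt m$. Condition on $\vk Z-\vk b=\vk x\in G$. If $\vk Z^\gamma-\vk b\in G$, then at least $k$ indices satisfy
$$Dx_i+\sigma Z_i'>Db_i(\gamma^{-1}-1)-R/\gamma>-2R,$$
where we used $b_i\ge-\kappa$ and $\gamma^{-1}-1\le m/D^2$. This means that $\nu(0)+\sum_i\Delta_i\ge0$, with
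$$\Delta_i=1_{\{Dx_i+\sigma Z_i'>-2R\}}-1_{\{Dx_i>-2R\}}.$$
Let $\zeta$ be the modulus of a standard normal variable. The event $\sigma\zeta>m/2$ has probability at most $2e^{-m/8}$, and $|\nu|\le d$. So \eqref{G} gives
\begin{align*}
\nu(0)+\sum_i\E{\Delta_i}&=\tfrac12\E{\nu(\sigma\zeta)+\nu(-\sigma\zeta)}\le M-c\sigma,\\
\sum_i\E{|\Delta_i|}&=\tfrac12\E{\nu(-\sigma\zeta)-\nu(\sigma\zeta)}\le M+C\sigma.
\end{align*}
For $0<\lambda\le1/\kappa$, Markov's inequality, \eqref{dec} and $e^z\le1+z+z^2$ for $|z|\le1$ yield
$$\pk{\nu(0)+\sum_i\Delta_i\ge0}\le\exp\big(\lambda(M-c\sigma)+\kappa\lambda^2(M+C\sigma)\big).$$
For a small constant $\lambda$ this is at most $C_Me^{-c\sigma}$. Since $\pk{\vk X\in G}\le C_Rp$ and $g_s$ is monotone, for all $\gamma\in[0,1]$
$$g_s(\gamma)\le C_{R,\eta}\,e^{-c\min(\sigma,\sqrt m)}p(s).$$

Now take $\gamma=|r(t\tau)|$ with $t\tau\le\kappa$. The assumptions on $r$ give $1-\gamma\ge ct^{2H}/D^2$, so $\sigma\ge ct^H$. For $t\le\kappa k^{2/H}$ we may thus take
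$$\chi(t)=C_{R,\eta}\exp\big(-c\min(t^H,k^{1/8})\big).$$
Larger values of $t$ occur only if $u>k$. In that case $\pk{\vk X\in G}\le C_Rd\,\bPhi(u/\kappa-\kappa)\le e^{-cu^2}$, and the second part of \eqref{meh} gives
$$g_s(\gamma)\le\pk{\vk X\in G}^{1+(1-\gamma)/2}\le C_R\,e^{-ct^{2H}/k^2}p(s)\le C_R\,e^{-ct^H}p(s).$$
For these $t$ we take $\chi(t)=C_Re^{-ct^H}$. Then $\sum_tt\chi(t)$ is bounded uniformly in the model. \QED

\begin{thebibliography}{99}

\bibitem{AT} R.~J. Adler and J.~E. Taylor, \emph{Random Fields and Geometry}. Springer, 2007.

\bibitem{AB} D.~Aldous and M.~Brown, ``Inequalities for rare events in time-reversible Markov chains I,'' in \emph{Stochastic Inequalities}, IMS Lecture Notes, vol.~22, pp.~1--16, 1992.

\bibitem{BS} R.~Ba\~nuelos and R.~G. Smits, ``Brownian motion in cones,'' \emph{Probab. Theory Related Fields}, vol.~108, pp.~299--319, 1997.

\bibitem{BK} E.~Ben-Naim and P.~L. Krapivsky, ``First-passage exponents of multiple random walks,'' arXiv:1009.0239, 2010.

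\bibitem{BDK} K.~Bisewski, K.~D\c ebicki, and N.~Kriukov, ``Simultaneous ruin probability for multivariate Gaussian risk model,'' arXiv:2110.13477, 2021.

\bibitem{CGS} L.~H.~Y. Chen, L.~Goldstein, and Q.-M. Shao, \emph{Normal Approximation by Stein's Method}. Springer, 2011.

\bibitem{CDP} W.-K. Chen, N.~Dafnis, and G.~Paouris, ``Improved H\"older and reverse H\"older inequalities for Gaussian random vectors,'' \emph{Adv. Math.}, vol.~280, pp.~643--689, 2015.

\bibitem{DHJL} K.~D\c ebicki, E.~Hashorva, L.~Ji, and C.~Ling, ``Extremes of order statistics of stationary processes,'' \emph{TEST}, vol.~24, pp.~229--248, 2015.

\bibitem{DHJR} K.~D\c ebicki, E.~Hashorva, L.~Ji, and T.~Rolski, ``Extremal behavior of hitting a cone by correlated Brownian motion with drift,'' \emph{Stochastic Process. Appl.}, vol.~128, pp.~4171--4206, 2018.

\bibitem{DHK} K.~D\c ebicki, E.~Hashorva, and N.~Kriukov, ``Pandemic-type failures in multivariate Brownian risk models,'' arXiv:2008.07480, 2020.

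\bibitem{DHM} K.~D\c ebicki, E.~Hashorva, and Z.~Michna, ``Simultaneous ruin probability for two-dimensional Brownian risk model,'' \emph{J. Appl. Probab.}, vol.~57, pp.~597--612, 2020.

\bibitem{DHW} K.~D\c ebicki, E.~Hashorva, and L.~Wang, ``Extremes of vector-valued Gaussian processes,'' \emph{Stochastic Process. Appl.}, vol.~130, pp.~5802--5837, 2020.

\bibitem{DDD} A.~Dembo, J.-D. Deuschel, and D.~Duffie, ``Large portfolio losses,'' \emph{Finance Stoch.}, vol.~8, pp.~3--16, 2004.

\bibitem{DGL} D.~D\"urr, S.~Goldstein, and J.~L. Lebowitz, ``Asymptotics of particle trajectories in infinite one-dimensional systems with collisions,'' \emph{Comm. Pure Appl. Math.}, vol.~38, pp.~573--597, 1985.

\bibitem{Har} T.~E. Harris, ``Diffusion with `collisions' between particles,'' \emph{J. Appl. Probab.}, vol.~2, pp.~323--338, 1965.

\bibitem{HR} E.~Humbert and K.~Raschel, ``On the first hitting time of a high-dimensional orthant,'' arXiv:2411.17023, 2024.

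\bibitem{Jan} S.~Janson, \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{Kab} Z.~Kabluchko, ``Extremes of independent Gaussian processes,'' \emph{Extremes}, vol.~14, pp.~285--310, 2011.

\bibitem{KMS} P.~L. Krapivsky, K.~Mallick, and T.~Sadhu, ``Large deviations in single-file diffusion,'' \emph{Phys. Rev. Lett.}, vol.~113, 078101, 2014.

\bibitem{Kri} N.~Kriukov, ``Uniform bounds for ruin probability in multidimensional risk model,'' arXiv:2205.06923, 2022.

\bibitem{Pic} J.~Pickands III, ``Upcrossing probabilities for stationary Gaussian processes,'' \emph{Trans. Amer. Math. Soc.}, vol.~145, pp.~51--73, 1969.

\bibitem{Pit} V.~I. Piterbarg, \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}. American Mathematical Society, 1996.

\bibitem{Swa} J.~Swanson, ``Weak convergence of the scaled median of independent Brownian motions,'' \emph{Probab. Theory Related Fields}, vol.~138, pp.~269--304, 2007.

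\end{thebibliography}

\end{document}
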